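\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{The shortest Dutta--Hochster--McLaughlin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider modules of finite length and finite projective dimension over quadric cones which violate Serre's vanishing property for intersection multiplicities. The first such module, due to Dutta, Hochster and McLaughlin, lives on the three-dimensional cone and has length $15$. We prove that on this cone the minimal length is $9$, and that all larger lengths occur. On the cone of dimension $2n-1$, where existence was known from $K$-theory, we construct an explicit module of length $(n+1)(n+2)$ with intersection multiplicity $-1$. It is annihilated by the cube of the maximal ideal, and this exponent is optimal.
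\end{abstract}

\maketitle
\tableofcontents

\section{Quadric cones and their intersection multiplicities}

\subsection{Finite projective dimension and the vanishing property}

Let $R$ be a Noetherian local ring, and $M$ an $R$-module of finite length $\ell(M)$ and finite projective dimension. The \emph{intersection multiplicity} of $M$ with a finitely generated module $N$ is
\[ \chi(M,N)=\sum_{j\geq0}(-1)^j\,\ell\bigl(\Tor_j^R(M,N)\bigr).\]
If $R$ is regular and contains a field, Serre \cite{Se} showed that $\chi(M,N)=0$ whenever $\dim N<\dim R$. Peskine and Szpiro \cite{PS} proved the same for graded modules over a standard graded ring, with no regularity assumption. In general this vanishing property fails, and the basic examples occur on quadric cones.

Fix a field $k$ and an integer $n\geq2$, and let
\[ R_n=k[x_1,\dots,x_n,y_1,\dots,y_n]_{(x,y)}/(x_1y_1+\dots+x_ny_n).\]
This is a local domain of dimension $2n-1$; we write $\fm$ for its maximal ideal. The ideal $\fp=(y_1,\dots,y_n)$ defines a linear subspace of dimension $n$. We abbreviate $\chi(M)=\chi(M,R_n/\fp)$.

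\begin{definition}
A \emph{Dutta--Hochster--McLaughlin module}, or \emph{DHM module}, is an $R_n$-module $M$ of finite length and finite projective dimension with $\chi(M)\neq0$.
\end{definition}

The name refers to the following result from 1985.

\begin{theorem}[\cite{DHM}]
There is a DHM module over $R_2$ of length $15$, with $\chi=-1$.
\end{theorem}

\begin{remark}
Levine \cite{Le} explained this example through localization in the $K$-theory of singular varieties. Miller and Singh \cite{MS} constructed a DHM module over $R_3$ of length $55$, with $\chi=-2$. The $K$-theoretic results of Roberts and Srinivas \cite{RS} give DHM modules over $R_n$ for every $n$, and analogues over many other rings; see also Kurano \cite{Ku}. These general arguments prove existence, without exhibiting the modules or estimating their size.
\end{remark}

\subsection{Short modules}

Two problems are left open by this work: to find out how small a counterexample over $R_2$ can be, and to construct counterexamples over all the rings $R_n$. We solve the first as follows.

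\begin{theorem}\label{thm:nine}
Let $k$ be any field. There is a DHM module of length $\ell$ over $R_2$ if and only if $\ell\geq9$.
\end{theorem}

The module of length $9$ has two generators and $\chi=-1$; it is written down and checked by hand in \ref{sub:nine}. We are not aware of an earlier example of length less than $15$.

\begin{remark}\label{rem:G0}
Nothing is lost by testing only against $R_2/\fp$. The ring $R_2[y_1^{-1}]$ is a localization of a polynomial ring, and the divisor $y_1=0$ consists of two planes, whose classes in the Grothendieck group $G_0(R_2)$ add up to zero. By the localization sequence, $G_0(R_2)$ is generated by $R_2$ and $R_2/\fp$. So by Theorem \ref{thm:nine}, a module $M$ of finite projective dimension and length at most $8$ has $\chi(M,N)=0$ for \emph{all} $N$ of dimension less than three.
\end{remark}

The next theorem solves the second problem.

\begin{theorem}\label{thm:all}
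Let $k$ be infinite and $n\geq2$. There is a DHM module $M$ over $R_n$ with
\[ \ell(M)=(n+1)(n+2),\qquad \fm^3M=0,\qquad \chi(M)=-1.\]
No DHM module is annihilated by $\fm^2$.
\end{theorem}

In characteristic zero, the variables act on $M$ by explicit matrices with entries $0$ and $\pm1$. For $n=3$ the length is $20$. We do not determine the minimal length for $n\geq3$.

We also obtain two further kinds of examples in dimension three.

\begin{proposition}\label{prop:more}
Let $k$ be any field.
\begin{enumerate}
\item Let $I\subset R_2$ be generated by $x_1y_2$, $x_2y_1$, $x_1y_1-x_1^3$ and the four elements $x_1^ix_2^{3-i}-y_1^iy_2^{3-i}$, $0\leq i\leq3$. Then $R_2/I$ is a DHM module of length $15$ with $\chi=-1$.
\item For every $t\geq2$ there is a DHM module over $R_2$ of length $\binom{t+3}{3}$ with $\chi=-(t-1)(t+2)/2$.
\end{enumerate}
\end{proposition}

The existence of cyclic examples is not new, see \cite{Sm}; the point of (1) is that the ideal is small and explicit. In (2), the ratio $|\chi|/\ell$ is largest for $t=4$. This suggests a question which we leave open.

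\begin{question}
Does every DHM module over $R_2$ satisfy $|\chi(M)|\leq\frac9{35}\,\ell(M)$?
\end{question}

\begin{remark}
The examples carry over to other hypersurfaces. Let $S$ be a Cohen--Macaulay local $k$-algebra with a system of parameters $f_1,\dots,f_n,h_1,\dots,h_n$. Then $Q=S/(\sum f_ih_i)$ is flat over $R_n$ via $x_i\mapsto f_i$, $y_i\mapsto h_i$. For $M$ as in Theorem \ref{thm:all}, the module $M\otimes_{R_n}Q$ therefore has finite length and finite projective dimension, and its intersection multiplicity with $Q/(h)$ is $-\ell(S/(f,h))$.
\end{remark}

\subsection{Conventions and plan of the paper}

Unadorned tensor products are over $k$, and $\rk$ is the rank of a $k$-linear map. An $R_n$-module of finite length is the same as a finite-dimensional vector space with commuting nilpotent operators $x_i,y_i$ satisfying $\sum x_iy_i=0$. In a graded module these operators have degree one.

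Section \ref{sec:cliff} translates the problem into linear algebra, and describes a way of deforming graded modules into DHM modules. The examples over $R_2$ are given in Section \ref{sec:ex}, and the lower bound in Section \ref{sec:low}. Theorem \ref{thm:all} is proved in Section \ref{sec:high}. Appendix \ref{app} contains two elementary facts on tensors of rank one.

\section{The Clifford complex}\label{sec:cliff}

\subsection{A rank criterion}

Let $\Lambda=\Lambda^{\ev}\oplus\Lambda^{\od}$ be the exterior algebra on $\theta_1,\dots,\theta_n$. Let $\varepsilon_i$ be left multiplication by $\theta_i$, and $\iota_i$ the corresponding contraction. These operators have square zero and anticommute, except that $\varepsilon_i\iota_i+\iota_i\varepsilon_i=1$. For an $R_n$-module $M$, put
\[ d_M=\sum_i(x_i\otimes\varepsilon_i+y_i\otimes\iota_i)\colon M\otimes\Lambda\to M\otimes\Lambda.\]
Then $d_M^2=0$. We write $d_M^{\ev}$ and $d_M^{\od}$ for the restrictions to $M\otimes\Lambda^{\ev}$ and $M\otimes\Lambda^{\od}$, and call $d_M$ \emph{exact} if $\ker d_M=\im d_M$. For $M$ of finite length this is equivalent to
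\[ \rk d_M^{\ev}+\rk d_M^{\od}=2^{n-1}\ell(M).\]

The following criterion is a standard consequence of the periodicity of resolutions over a hypersurface \cite{Ta,Ei}. The idea of working with rank conditions on commuting matrices comes from \cite{DHM}.

\begin{lemma}\label{lem:crit}
An $R_n$-module $M$ of finite length has finite projective dimension if and only if $d_M$ is exact. In that case
\[ 2\chi(M)=\rk d_M^{\ev}-\rk d_M^{\od}.\]
\end{lemma}

\begin{proof}
Tate's free resolution \cite{Ta} of $R_n/\fp$ has terms $F_j=\bigoplus_{i\geq0}R_n\otimes\Lambda^{j-2i}$, and its differential has components $\sum y_i\iota_i$ and $\sum x_i\varepsilon_i$. So for $j>n$, the map $M\otimes_{R_n}F_j\to M\otimes_{R_n}F_{j-1}$ is $d_M^{\ev}$ or $d_M^{\od}$ according to the parity of $j$. Thus $d_M$ is exact if and only if $\Tor_j(M,R_n/\fp)=0$ for $j\gg0$. This holds if $M$ has finite projective dimension. Conversely, $k$ has a finite free resolution over the regular ring $R_n/\fp$, so this vanishing implies $\Tor_j(M,k)=0$ for $j\gg0$.

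Let $J$ be large and even. Truncating the resolution gives
\[ \chi(M)=\ell(M)\sum_{j\leq J}(-1)^j\operatorname{rank}_{R_n}F_j-\rk d_M^{\od}.\]
The space $\Lambda^a$ occurs in $(J-a+1)/2$ of these terms if $a$ is odd, and in $(J-a+2)/2$ of them if $a$ is even. Since $n\geq2$, we have $\sum_a(-1)^a\binom na(J-a+1)=0$. Hence the alternating sum of the ranks is $\frac12\dim\Lambda^{\ev}=2^{n-2}$, and the formula follows from exactness.
\end{proof}

\begin{corollary}\label{cor:square}
A DHM module is not annihilated by $\fm^2$.
\end{corollary}

\begin{proof}
If $\fm^2M=0$, then $\im d_M\subset\fm M\otimes\Lambda\subset\ker d_M$. Exactness makes these inclusions equalities, and then $\rk d_M^{\ev}=\rk d_M^{\od}$.
\end{proof}

\subsection{Deforming graded modules}

Let $G=G_0\oplus\dots\oplus G_t$ be a graded module of finite length, with $t\geq2$. We call $G$ \emph{inner exact} if the complex $(G_\bullet\otimes\Lambda,d_G)$ is exact in degrees $1,\dots,t-1$. Its remaining homology groups are
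\[ K=\ker(d_G|_{G_0\otimes\Lambda}),\qquad C=(G_t\otimes\Lambda)/d_G(G_{t-1}\otimes\Lambda).\]
They inherit a parity decomposition from $\Lambda$. Put $\kappa(G)=\dim K^{\ev}-\dim K^{\od}$.

Choose any linear maps $\xi_i,\eta_i\colon G_0\to G_t$, and extend them by zero to $G$. Their products with each other and with the variables vanish. So the operators $x_i+\xi_i$ and $y_i+\eta_i$ define a new module $M$ on the vector space $G$, with $\fm^{t+1}M=0$. We have
\[ d_M=d_G+\delta,\qquad \delta=\sum_i(\xi_i\otimes\varepsilon_i+\eta_i\otimes\iota_i),\]
and $\delta$ induces a map $\bar\delta\colon K\to C$.

\begin{proposition}\label{prop:def}
Let $G$ be inner exact.
\begin{enumerate}
\item We have $\kappa(G)=\dim C^{\od}-\dim C^{\ev}$.
\item If $\bar\delta$ is bijective, then $M$ has finite projective dimension and $\chi(M)=-(t-1)\kappa(G)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
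Let $r_i^{\ev},r_i^{\od}$ be the ranks of $d_G^{\ev},d_G^{\od}$ on the part of degree $i$. For $0<i<t$, exactness gives $r_i^{\ev}+r_{i-1}^{\od}=r_i^{\od}+r_{i-1}^{\ev}$. So the difference $r_i^{\ev}-r_i^{\od}$ is the same for all $0\leq i<t$. For $i=0$ it equals $-\kappa(G)$, and for $i=t-1$ it equals $\dim C^{\ev}-\dim C^{\od}$. This is (1).

An element $(m_0,\dots,m_t)$ lies in $\ker d_M$ exactly when $d_Gm_i=0$ for $i\leq t-2$ and $d_Gm_{t-1}+\delta m_0=0$. As $\bar\delta$ is injective, this forces $m_0=0$. Thus $\ker d_M$ is the part of $\ker d_G$ of positive degree. As $\bar\delta$ is surjective, $\im d_M$ contains $G_t\otimes\Lambda$, and hence equals $\im d_G+G_t\otimes\Lambda$. These two spaces agree by inner exactness. Finally $\ker d_G=K\oplus\ker d_M$, so
\[ \rk d_M^{\ev}-\rk d_M^{\od}=\rk d_G^{\ev}-\rk d_G^{\od}+\kappa(G)=-(t-1)\kappa(G).\]
Now apply Lemma \ref{lem:crit}.
\end{proof}

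\section{Dimension three: examples}\label{sec:ex}

\subsection{Notation}

Let $n=2$. In the bases $(1,\theta_1\theta_2)$ and $(\theta_1,\theta_2)$, the maps $d_M^{\ev}$ and $d_M^{\od}$ are the endomorphisms
\[ A=\begin{pmatrix}x_1&-y_2\\ x_2&y_1\end{pmatrix},\qquad B=\begin{pmatrix}y_1&y_2\\ -x_2&x_1\end{pmatrix}\]
of $M^2$. So $M$ has finite projective dimension if and only if $\rk A+\rk B=2\ell(M)$, and then $2\chi(M)=\rk A-\rk B$.

Let $Z_j$ be the space of forms of degree $j$ in two variables $z_1,z_2$.

\begin{lemma}\label{lem:div}
For $j\geq1$, the map $Z_{j-1}^2\to Z_j^2$, $(p,q)\mapsto(z_1p-z_2q,\,z_2p+z_1q)$, is injective. The vectors $(z_1^j,0)$ and $(0,z_1^j)$ span a complement to its image.
\end{lemma}

\begin{proof}
The matrix of the map is linear in $z_2$ with invertible leading coefficient, so we can divide by it with remainder.
\end{proof}

\subsection{A module of length nine}\label{sub:nine}

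Let $M_9$ be the direct sum of $Z_2$ and a vector space with basis $e,e_1,e_2,f,f_1,f_2$. For $i,j\in\{1,2\}$, set
\[ y_ie=e_i,\qquad x_if=f_i,\qquad y_ie_j=x_if_j=z_iz_j,\qquad x_1e=y_1f=z_1^2.\]
All other products of a variable with one of the six basis vectors, or with an element of $Z_2$, are zero. The operators $x_iy_j$ and $y_jx_i$ vanish, while $x_ix_j$ and $y_iy_j$ are symmetric in $i,j$. So $M_9$ is an $R_2$-module of length $9$.

\begin{proposition}\label{prop:nine}
The module $M_9$ has finite projective dimension, and $\chi(M_9)=-1$.
\end{proposition}

\begin{proof}
On $\langle f_1,f_2\rangle\oplus\langle e_1,e_2\rangle$, the map $A$ is the one in Lemma \ref{lem:div}. Moreover $A(e,0)=(z_1^2,0)$ and $A(0,f)=(0,z_1^2)$. So $\im A$ contains the six-dimensional space $Z_2^2$. Modulo this space, $\im A$ has the basis $A(0,e)=(-e_2,e_1)$, $A(f,0)=(f_1,f_2)$. Hence $\rk A=8$.

The map $B$ sends $\langle e_1,e_2\rangle^2$ onto $Z_2\oplus0$, and $\langle f_1,f_2\rangle^2$ onto $0\oplus Z_2$. Modulo $Z_2^2$, its image has the basis $(e_1,0)$, $(e_2,0)$, $(0,f_1)$, $(0,f_2)$. Hence $\rk B=10$.
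\end{proof}

\subsection{Proof of Proposition \ref{prop:more}}

\begin{proof}[Proof of (1)]
Let $X_j$ and $Y_j$ be the spaces of forms of degree $j$ in $x_1,x_2$ and in $y_1,y_2$. We define a commutative algebra of dimension $15$ on
\[ Q=k\oplus(X_1\oplus Y_1)\oplus(X_2\oplus Y_2)\oplus Z_3.\]
Forms in the same set of variables multiply as usual, with $X_3$ and $Y_3$ both identified with $Z_3$. Products of degree at least four are zero. Mixed products of monomials are zero, except that $x_1y_1=-x_2y_2=z_1^3$. A product of three nonconstant monomials, with either bracketing, vanishes unless they are variables from the same set; so $Q$ is associative.

The algebra $Q$ is a quotient of $R_2/I$. In the associated graded ring of $R_2/I$, all the $x_iy_j$ and the four cubics vanish, so its Hilbert function is at most $(1,4,6,4,0,\dots)$. Therefore $R_2/I=Q$.

Lemma \ref{lem:div}, together with $A(y_1,0)=(z_1^3,0)$ and $A(y_2,0)=(0,-z_1^3)$, shows that $\im A$ contains $Z_3^2$. So does $\im B$, since $B(Y_2^2)=Z_3\oplus0$ and $B(X_2^2)=0\oplus Z_3$. On the graded module $Q/Z_3$, the ranks in degrees $0$ and $1$ are $2$ and $4$ for $A$, and $2$ and $6$ for $B$. Thus $\rk A=14$ and $\rk B=16$ on $Q^2$.
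\end{proof}

\begin{proof}[Proof of (2)]
Put $G_i=Z_i\otimes Z_{t-i}^*$ for $0\leq i\leq t$. Let $s_a$ be multiplication by $z_a$ on the first factor, and let $r_b$ act on the second factor as the transpose of multiplication by $z_b$. We let the variables act so that
\[ A=\begin{pmatrix}s_1\\ s_2\end{pmatrix}\begin{pmatrix}r_1&r_2\end{pmatrix},\qquad\text{and hence}\qquad B=\begin{pmatrix}r_2\\ -r_1\end{pmatrix}\begin{pmatrix}s_2&-s_1\end{pmatrix}.\]
Since $\det A=0$, this defines a graded module $G$, of length $\binom{t+3}3$. It is the familiar module $\bigoplus_iH^1(\mathbb P^1\times\mathbb P^1,\mathcal O(i,i-t-2))$.

On $G_i^2$ with $i<t$, each of the two factorizations is a surjection followed by an injection. The ranks of $A$ and $B$ there are thus $(i+1)(t-i)$ and $(i+2)(t-i+1)$. The identities
\[ (i+1)(t-i)+(i+1)(t-i+2)=2\dim G_i=(i+2)(t-i+1)+i(t-i+1)\]
show that $G$ is inner exact. The same ranks show that $K=K^{\ev}$ and $C=C^{\od}$, both of dimension $t+2$.

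The even part of $\delta$ is a $2\times2$ matrix with the independent entries $\xi_1,-\eta_2,\xi_2,\eta_1$, so it can be any linear map $G_0^2\to G_t^2$. We choose it so that $\bar\delta$ is bijective, and apply Proposition \ref{prop:def}.
\end{proof}

\section{Dimension three: the lower bound}\label{sec:low}

\subsection{The statement}

This section is devoted to the following result.

\begin{theorem}\label{thm:low}
There is no DHM module over $R_2$ of length at most $8$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
In view of Theorem \ref{thm:low}, only existence remains. Proposition \ref{prop:nine} gives length $9$, and Proposition \ref{prop:more}(2) with $t=2$ gives length $10$. The module $R_2/(x_1-y_1,x_2,y_2)$ has length $2$ and $\rk A=\rk B=2$. Adding copies of it produces all larger lengths.
\end{proof}

Let $U$ and $V$ be vector spaces with bases $u_1,u_2$ and $v_1,v_2$. Identify $U\otimes V$ with the space of linear forms by sending $u_i\otimes v_j$ to the entry $A_{ij}$, and write $uv$ for $u\otimes v$. The equation of the cone becomes
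\begin{equation}\label{eq:rel}
(uv)(u'v')=(u'v)(uv').
\end{equation}
On a module $M$, the matrix $A$ and its transpose are the natural maps
\[ M\otimes V\to\Hom(U,M),\qquad M\otimes U\to\Hom(V,M).\]
The transpose of $A$ is conjugate to $B$ by a constant matrix, and from now on we identify $B$ with the second map.

There are two operations which exchange $\rk A$ and $\rk B$, and so preserve the class of DHM modules. One is the automorphism of $R_2$ that swaps $U$ and $V$. The other is the passage to the dual module $M^*=\Hom_k(M,k)$.

\subsection{Graded modules generated in degree zero}

In this subsection $G$ is a graded module of finite length generated by $G_0$. We put $g_i=\dim G_i$, and denote by $\bar a_i$ and $\bar b_i$ the ranks of
\[ A\colon G_i\otimes V\to\Hom(U,G_{i+1}),\qquad B\colon G_i\otimes U\to\Hom(V,G_{i+1}).\]
Both ranks are positive if $G_{i+1}\neq0$.

\begin{lemma}\label{lem:tail}
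Let $i\geq1$. If $g_i\leq1$ or $\bar a_i\leq1$, then $g_{i+1}\leq1$.
\end{lemma}

\begin{proof}
If $g_i=1$, then $G_i$ is spanned by an element $lm$ with $l$ a linear form. So $G_{i+1}\subset lG_i$.

If $\bar a_i=1$, write $uv\cdot m=\lambda(m,v)\beta(u)$ for $m\in G_i$, as in Lemma \ref{lem:one}. Since $G_i$ is generated by $G_{i-1}$, there are $m'\in G_{i-1}$ and $u',v',v$ with $\lambda(u'v'\cdot m',v)\neq0$. By \eqref{eq:rel},
\[ \lambda(u'v'\cdot m',v)\,\beta(u)=\lambda(uv'\cdot m',v)\,\beta(u')\]
for all $u$. Hence $\beta(u')$ spans $G_{i+1}$.
\end{proof}

The next lemma is the main obstruction to shorter examples.

\begin{lemma}\label{lem:232}
Suppose that $(g_0,g_1,g_2)=(2,3,2)$, $\bar a_0=2$ and $\bar b_0=4$. Then $\bar b_1\leq2$.
\end{lemma}

\begin{proof}
Let $E=A(G_0\otimes V)$, and define $\alpha_v\colon G_0\to E$ by $\alpha_v(m)=A(m\otimes v)$. This is a pencil of maps between two-dimensional spaces. Their images span $E$, and they have no common kernel because $B$ is injective on $G_0\otimes U$. By Lemma \ref{lem:pencil}, after a change of basis in $V$ we may assume that $\alpha_{v_1}$ is invertible. With $\tau=\alpha_{v_1}^{-1}\alpha_{v_2}$ we get
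\[ uv_2\cdot m=uv_1\cdot\tau m\qquad(u\in U,\ m\in G_0).\]
Make $F=\Sym(U)\otimes G_0$ into a graded module by letting $uv_1$ act as $u\otimes1$ and $uv_2$ as $u\otimes\tau$. By the last formula, the identity of $G_0$ extends to a surjection of modules $\pi\colon F\to G$. In these terms
\begin{equation}\label{eq:graph}
B(\pi p\otimes u)=\bigl(\pi(up),\pi(\tau up)\bigr)\qquad(p\in F,\ u\in U).
\end{equation}

The kernel of $\pi$ in degree one is spanned by a vector $w\in U\otimes G_0$. As $B$ is injective on $G_0\otimes U$, formula \eqref{eq:graph} shows that $\tau w\notin kw$. So $W=\langle w,\tau w\rangle$ has dimension two. It is stable under $\tau$ by the Cayley--Hamilton theorem, and the kernel of $\pi$ in degree two contains $UW$.

We claim that $\dim UW=4$. The kernel of the multiplication $U\otimes F_1\to F_2$ consists of the tensors $u_1\otimes u_2m-u_2\otimes u_1m$ with $m\in G_0$. If such a tensor with $m\neq0$ lay in $U\otimes W$, we would have $W=U\otimes m$. Then $m$ would be an eigenvector of $\tau$, contradicting $\tau w\notin kw$.

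Since $\dim F_2=6$ and $g_2=2$, it follows that $G_2=F_2/UW$. In particular $\tau$ acts on $G_2$. By \eqref{eq:graph}, the space $B(G_1\otimes U)$ lies in the graph of this action, which has dimension two.
\end{proof}

\subsection{Consequences of exactness}

Let $M$ have finite length and finite projective dimension. We apply the notation above to $G=\bigoplus_i\fm^iM/\fm^{i+1}M$. Let $a_i$ and $b_i$ be the ranks of $A$ and $B$ on $(\fm^iM)^2$.

\begin{lemma}\label{lem:ranks}
We have $a_i-a_{i+1}\geq\bar a_i$ for all $i$. Moreover,
\begin{gather}
a_0-a_1=b_0-b_1=2g_0,\label{eq:zero}\\
\bar b_0=2g_1-(a_1-a_2),\qquad \bar a_0=2g_1-(b_1-b_2).\label{eq:one}
\end{gather}
\end{lemma}

\begin{proof}
The difference $a_i-a_{i+1}$ is the codimension in $G_i^2$ of the image of $\ker A\cap(\fm^iM)^2$. This image lies in the kernel of the graded map, which gives the inequality. By Lemma \ref{lem:crit}, $\ker A=\im B\subset(\fm M)^2$. So the image in question is zero for $i=0$, and has dimension $\bar b_0$ for $i=1$. The same argument applies with $A$ and $B$ exchanged.
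\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

Suppose that $M$ is a DHM module of length $\ell\leq8$. After swapping $U$ and $V$ if necessary, $a_0=\ell-c$ and $b_0=\ell+c$ with $c\geq1$.

\smallskip
\noindent\emph{Step 1: Generators and socle.}
By \eqref{eq:zero}, $a_1=\ell-c-2g_0$ and $b_1=a_1+2c$. If $a_1=0$, then $\fm^2M=0$ and $b_1=0$. If $a_1=1$, then $b_1\in\{1,2,4\}$ by Lemma \ref{lem:one}. Both are incompatible with $b_1=a_1+2c$. So $a_1\geq2$, and therefore $g_0\leq2$.

Applied to $M^*$, this shows that the socle of $M$ has dimension at most two. If $M$ were cyclic with simple socle, it would be an Artinian Gorenstein ring. Then $M\cong M^*$ and $c=0$, which is false. Replacing $M$ by $M^*$ and swapping $U$ and $V$ again if needed, we may thus assume $g_0=2$. We then have
\begin{equation}\label{eq:num}
a_1=\ell-c-4\in\{2,3\},\qquad b_1=a_1+2c,\qquad \ell(\fm M)=a_1+c+2.
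\end{equation}
As $\bar b_0\leq2g_0=4$, formula \eqref{eq:one} gives
\begin{equation}\label{eq:g1}
2g_1\leq4+a_1-a_2,\qquad\text{and so}\qquad g_1\leq3.
\end{equation}

\smallskip
\noindent\emph{Step 2: We have $\bar a_1\geq2$.}
Otherwise Lemma \ref{lem:tail} gives $g_j\leq1$ for all $j\geq2$. Then
\[ \ell(\fm^2M)\leq1+\sum_{j\geq2}\bar a_j\leq1+a_2.\]
By \eqref{eq:num}, $g_1\geq a_1-a_2+2$. Together with \eqref{eq:g1}, this forces $a_1=a_2$. Hence $\bar a_1=0$ and $\fm^2M=0$, contradicting $a_1\geq2$.

It follows that $a_2\leq a_1-\bar a_1\leq1$.

\smallskip
\noindent\emph{Step 3: The case $a_2=0$.}
Here $\fm^2M$ lies in the socle, so $g_2\leq2$. Since $g_1\leq3$ and $g_1+g_2=a_1+c+2\geq5$, we find
\[ (g_0,g_1,g_2)=(2,3,2),\qquad a_1=2,\qquad c=1,\qquad \bar b_1=b_1=4.\]
By \eqref{eq:one}, $\bar a_0=2$ and $\bar b_0=4$. This contradicts Lemma \ref{lem:232}.

\smallskip
\noindent\emph{Step 4: The case $a_2=1$.}
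Now $a_1=3$, and \eqref{eq:num} gives $\ell=8$, $c=1$ and $b_1=5$. We have $\fm^3M\neq0$, so $\bar a_2=1$ and $a_3=0$. Thus $\fm^4M=0$, and $g_3=1$ by Lemma \ref{lem:tail}. Consequently $g_1+g_2=5$ and $b_2=\bar b_2\in\{1,2\}$. Formula \eqref{eq:one} reads
\[ \bar b_0=2g_1-2,\qquad \bar a_0=2g_1-5+\bar b_2.\]
Since $\bar a_0\geq1$, the pair $(g_1,\bar b_2)$ is one of $(2,2)$, $(3,1)$, $(3,2)$. Note also that $\bar b_1\geq b_1-2g_3=3$, because $\bar b_1$ is the dimension of the image of $B((\fm M)^2)$ in $G_2^2$.

Suppose that $(g_1,\bar b_2)=(2,2)$. Then $\bar a_0=1$ and $\bar b_0=2$. In Lemma \ref{lem:one}, applied to $G_0\to G_1$, the map $\beta$ has rank $g_1=2$, so $\lambda$ has rank one. Hence there is a nonzero $v\in V$ such that $U\otimes v$ annihilates $G_0$, and therefore all of $G$. This gives $\bar b_2\leq g_3=1$, a contradiction.

Suppose that $(g_1,\bar b_2)=(3,1)$. Then $g_2=2$, $\bar a_0=2$, $\bar b_0=4$ and $\bar b_1\geq3$, contradicting Lemma \ref{lem:232}.

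Suppose finally that $(g_1,\bar b_2)=(3,2)$, so that $g_2=2$ and $\bar b_0=4$. In Lemma \ref{lem:one}, applied to $G_2\to G_3$, the map $\beta$ has rank one and $\lambda$ has rank two. So there is a nonzero $u\in U$ such that $u\otimes V$ annihilates $G_2$, while no nonzero element of $G_2$ is annihilated by all linear forms. Since the variables commute, $u\otimes V$ must annihilate $G_1$. Thus $B$ factors through the three-dimensional space $G_1\otimes(U/ku)$, and it is injective there because $\bar b_1\geq3$. Therefore no nonzero element of $G_1$ is annihilated by all linear forms. As before, it follows that $u\otimes V$ annihilates $G_0$. This gives $\bar b_0\leq2$, a contradiction. \qed

\section{Higher dimensions}\label{sec:high}

\subsection{A truncated Koszul complex and its adjoint}

Let $n\geq2$, and let $k$ be infinite. Put
\[ T=k[z_1,\dots,z_n]/(z_1,\dots,z_n)^3=T_0\oplus T_1\oplus T_2,\qquad \partial=\sum_iz_i\otimes\iota_i.\]
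Since the Koszul complex resolves $k$, the complex
\[ T_0\otimes\Lambda\xrightarrow{\ \partial\ }T_1\otimes\Lambda\xrightarrow{\ \partial\ }T_2\otimes\Lambda\]
is exact in the middle, and the kernel on the left is spanned by $1\otimes1$. Let $D=\partial(T_1\otimes\Lambda)$.

Give $\Lambda$ the symmetric bilinear form for which the monomials $\theta_I$ are orthonormal, so that $\varepsilon_i$ is adjoint to $\iota_i$. Give $T$ a symmetric bilinear form for which distinct monomials are orthogonal, with
\[ \langle1,1\rangle=\langle z_i,z_i\rangle=1,\qquad \langle z_iz_j,z_iz_j\rangle=w_{ij}\in k^\times\quad(i\leq j).\]
We need the usual Hodge decomposition for this complex.

\begin{lemma}\label{lem:hodge}
The $w_{ij}$ can be chosen so that $T_2\otimes\Lambda=D\oplus D^\perp$. In characteristic zero one can take all $w_{ij}=1$.
\end{lemma}

\begin{proof}
We need the form to be nondegenerate on $D$. In characteristic zero with $w_{ij}=1$, both the form and $D$ are defined over $\mathbb Q$, and the form is positive definite.

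In general, grade $T_2\otimes\Lambda$ by $\mathbb Z^n$, giving both $z_i$ and $\theta_i$ the $i$-th unit vector as degree. The subspace $D$ is graded, and different degrees are orthogonal. Within one degree, a basis vector $z_iz_j\otimes\theta_I$ is determined by the monomial $z_iz_j$. So the form is diagonal there, with distinct parameters $w_{ij}$ as its entries. By the Cauchy--Binet formula, the Gram determinant of each graded piece of $D$ is a nonzero polynomial in the $w_{ij}$. As $k$ is infinite, there are nonzero values at which none of these polynomials vanishes.
\end{proof}

Fix such a form, and let $z_i^*$ be the adjoint of $z_i$. These operators commute and lower degree by one. The adjoint of $\partial$ is $\partial^*=\sum z_i^*\otimes\varepsilon_i$. By duality, it is exact at $T_1\otimes\Lambda$, its kernel in $T_2\otimes\Lambda$ is $D^\perp$, and its image in $T_0\otimes\Lambda$ is $1\otimes\Lambda^{>0}$.

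\subsection{Proof of Theorem \ref{thm:all}}

The last assertion is Corollary \ref{cor:square}. To construct $M$, make $T$ a graded module by letting $y_i$ act as $z_i$ and $x_i$ as zero. Let $T'$ be a second copy of the vector space $T$, graded by $T'_i=T_{2-i}$. On $T'$ put
\[ y_1=z_1^*,\qquad x_i=-z_i^*\quad(i\geq2),\]
and let the remaining variables act as zero. Then $G=T\oplus T'$ is a graded module in degrees $0,1,2$, of length $2\binom{n+2}2=(n+1)(n+2)$.

The odd operator $\gamma=\varepsilon_1+\iota_1$ satisfies
\[ \gamma^2=1,\qquad \gamma\varepsilon_1\gamma=\iota_1,\qquad \gamma\varepsilon_i\gamma=-\varepsilon_i\quad(i\geq2).\]
Hence $d_T=\partial$ and $d_{T'}=\gamma\partial^*\gamma$. So both summands of $G$ are inner exact, and their homology at the two ends is
\begin{align*}
K(T)&=k\,(1\otimes1), & C(T)&=(T_2\otimes\Lambda)/D,\\
K(T')&=\gamma D^\perp, & C(T')&=(1\otimes\Lambda)/(1\otimes\gamma\Lambda^{>0}).
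\end{align*}
The line $K(T)$ is even, so $\kappa(T)=1$. The line $C(T')$ is spanned by the odd vector $1\otimes\gamma(1)$, so $\kappa(T')=1$ by Proposition \ref{prop:def}(1). Thus $\kappa(G)=2$.

Let $\varphi\colon G_0=T_0\oplus T'_0\to G_2=T_2\oplus T'_2$ be given by the two identity maps $T_0\to T'_2$ and $T'_0\to T_2$. Define $M$ by adding $\varphi$ to the actions of $x_1$ and of $y_1$, so that $\delta=\varphi\otimes\gamma$. Then $\bar\delta$ sends the generator of $K(T)$ to the generator of $C(T')$. On $K(T')$ it is the composite
\[ \gamma D^\perp\xrightarrow{\ \gamma\ }D^\perp\longrightarrow(T_2\otimes\Lambda)/D=C(T),\]
which is bijective by Lemma \ref{lem:hodge}. By Proposition \ref{prop:def}(2) with $t=2$, the module $M$ has finite projective dimension and $\chi(M)=-1$. By construction $\fm^3M=0$. \qed

\appendix
\section{Tensors of rank one}\label{app}

Let $U$ and $V$ be two-dimensional, and let $U\times V\times X\to X'$, $(u,v,m)\mapsto uv\cdot m$, be a trilinear map of finite-dimensional spaces. Let $a$ and $b$ be the ranks of the induced maps $X\otimes V\to\Hom(U,X')$ and $X\otimes U\to\Hom(V,X')$.

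\begin{lemma}\label{lem:one}
If $a=1$, then $uv\cdot m=\lambda(m,v)\beta(u)$ for a nonzero bilinear form $\lambda$ on $X\times V$ and a nonzero linear map $\beta\colon U\to X'$. The products $uv\cdot m$ span $\im\beta$, and
\[ b=\rk\lambda\cdot\rk\beta\in\{1,2,4\}.\]
\end{lemma}

\begin{proof}
Let $\beta$ span the image of the first map; this determines $\lambda$. The second map is then the tensor product of $\lambda\colon X\to V^*$ and $\beta\colon U\to X'$.
\end{proof}

\begin{lemma}\label{lem:pencil}
In a linear space of singular $2\times2$ matrices, either all the matrices kill a common nonzero vector, or all their images lie in a common line.
\end{lemma}

\begin{proof}
Two matrices of rank one with different kernels and different images have an invertible sum. Suppose that two nonzero members have different kernels, and hence the same image. The kernel of any other nonzero member differs from one of these two kernels, so that member has the same image as well.
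\end{proof}

\end{document}
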